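# Vorticity blow-up in the vanishing viscosity limit from Stokes' formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelliher proved that if no-slip Navier–Stokes solutions converge to an Euler flow that slips along the boundary, then their vorticities are unbounded in $L^p$ for every $p>1$. We prove this in every dimension by applying Stokes' formula to one explicit test function. The proof needs no elliptic estimate, no interpolated trace inequality and no boundary coordinates. The same inequality improves Kelliher's lower bound on the convergence rate from $\nu^{1/2}$ to $\nu^{1/3}$. Stokes' formula also gives a short proof of his boundary-vorticity criterion.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^2$ boundary $\Gamma$ and outward unit normal $n$. Write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\Gamma$, and let $V=H\cap H^1_0$.

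Fix $T>0$ and $f\in L^2((0,T)\times\Omega)$. Let $\bar u\in C^1([0,T]\times\overline\Omega)$ solve the Euler equations
$$\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar\pi=f,\qquad \bar u(t)\in H,\qquad \bar u(0)=u_0 .$$
For $0<\nu\le1$, let $u=u_\nu$ be any Leray–Hopf solution of
$$\partial_tu+u\cdot\nabla u+\nabla\pi=\nu\Delta u+f,\qquad \operatorname{div}u=0,\qquad u|_\Gamma=0,\qquad u(0)=u_0 .$$
Thus $u$ is weakly continuous in $H$, belongs to $L^2(0,T;V)$, and satisfies the energy inequality. This setting contains that of Kelliher [K]. Put
$$w=u-\bar u,\qquad \varepsilon_\nu=\sup_{0\le t\le T}\|w(t)\|_2 .$$
The *vanishing viscosity limit* (VV) is the statement that $\varepsilon_\nu\to0$ as $\nu\to0$.

The vorticity $\omega$ is the antisymmetric part of $\nabla u$, or the scalar curl when $d=2$. We say that $\bar u$ *slips* if it is not identically zero on $[0,T]\times\Gamma$. Constants $c,C>0$ never depend on $\nu$, on $t$, or on the parameter $\delta$ used below.

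### Previous results

We take as the main theorem of [K] the blow-up theorem, its first new theorem and the one its appendix serves. We also treat the two other principal theorems of that paper. Numbering follows the arXiv version.

**Blow-up** [K, Theorem 3.1]. If $\bar u$ slips and (VV) holds, then $\limsup_{\nu\to0}\|\omega\|_{L^\infty(0,T;L^p)}=\infty$ for all $1<p\le\infty$.

The proof in [K] shows that a vorticity bound would force the boundary values of $u$ to converge strongly to those of $\bar u$. It combines three tools:

- a multiplicative trace inequality, proved in tubular coordinates in the appendix;
- Poincaré's inequality;
- the Calderón–Zygmund type estimate $\|\nabla u\|_p\le C_p\|\omega\|_p$ of Yudovich.

I know of no simpler proof in the literature. The same obstruction, through convergence of boundary values, is used in the recent paper [D].

**Rate** [K, Theorem 6.1]. If $d=2$ and $\varepsilon_\nu=o(\nu^{1/2})$, then $\int_\Omega\operatorname{curl}u_0=0$. The proof tracks the mass of vorticity inside and outside Kato's layer and uses the vorticity form of Kato's criterion.

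**Boundary criterion** [K, Theorem 8.1]. If $d=2$, then (VV) is equivalent to the vanishing in the limit of the time integral of $\nu\int_\Gamma\omega\,\bar u\cdot\tau$, where $\tau=(-n_2,n_1)$. A closely related criterion is due to Bardos and Titi [BT].

### What is new

The main contribution is the proof, in Section 2, of the following form of the blow-up theorem.

**Theorem 1.** *Suppose that $\bar u$ slips and that $u\rightharpoonup\bar u$ weakly in $L^2((0,T)\times\Omega)$, as is the case under (VV). Then*
$$\lim_{\nu\to0}\|\omega\|_{L^1(0,T;L^p)}=\infty\qquad\text{for every }1<p\le\infty .$$

This implies [K, Theorem 3.1], with a limit in place of the upper limit and $L^1$ in place of $L^\infty$ in time. The proof uses only the divergence theorem and Hölder's inequality. It is also quantitative.

**Theorem 2.** *Suppose that $\bar u$ slips. In any dimension, there are $c,\varepsilon_0>0$ and an interval $I\subset[0,T]$ of positive length such that:*

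1. *if $\varepsilon_\nu\le\varepsilon_0$, then $\|\omega(t)\|_p\ge c\,\varepsilon_\nu^{-2(1-1/p)}$ for almost every $t\in I$ and all $1\le p\le\infty$;*
2. *$\varepsilon_\nu\ge c\,\nu^{1/3}$ for all $0<\nu\le1$.*

In two dimensions $\int_\Omega\operatorname{curl}u_0=\int_\Gamma u_0\cdot\tau$, so nonzero total vorticity implies slip. Part 2 therefore contains [K, Theorem 6.1], and it shows that the rate $\nu^{1/2}$ is never attained when $\bar u$ slips. I have not found this bound in the literature.

The boundary criterion is Theorem 3 in Section 4. There the simplification is more modest.

**Credit.** The integration by parts below is the one behind Kelliher's theorem [K08] that a vortex sheet forms on $\Gamma$. Test functions concentrated near $\Gamma$ go back to Kato [Ka], and boundary cutoffs appear in [K, §§5–6]. The energy comparison in Section 3 is also Kato's. We use these ideas, but no result of those papers.

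## 2. Proof of the main theorem

In any dimension, write
$$\operatorname{curl}v=\partial_1v_2-\partial_2v_1,\qquad n\wedge v=n_1v_2-n_2v_1,\qquad \nabla^\perp\varphi=(-\partial_2\varphi,\partial_1\varphi,0,\dots,0).$$
For $v\in H^1(\Omega)^d$ and $\varphi\in H^1(\Omega)$, the divergence theorem applied to $\varphi\,(v_2,-v_1,0,\dots,0)$ gives Stokes' formula
$$\int_\Gamma(n\wedge v)\,\varphi=(\operatorname{curl}v,\varphi)+(v,\nabla^\perp\varphi).\tag{1}$$

**Proof of Theorem 1.** Choose $(t_0,x_0)\in[0,T]\times\Gamma$ with $\bar u(t_0,x_0)\ne0$. This vector is tangent to $\Gamma$, so we may choose orthonormal axes in which $n(x_0)=e_1$ and $\bar u(t_0,x_0)$ is a positive multiple of $e_2$. By continuity, $n\wedge\bar u\ge c>0$ on $I\times(\Gamma\cap B(x_0,2r))$, for some $r>0$ and some interval $I\subset[0,T]$ of positive length.

Let $S=\Gamma\cap B(x_0,r)$ and $a=c\,\operatorname{area}(S)>0$. For $0<\delta<r$, set
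$$\varphi_\delta(x)=\Big(1-\frac{\operatorname{dist}(x,S)}{\delta}\Big)_+ .$$
This Lipschitz function takes values in $[0,1]$ and equals $1$ on $S$. Its support lies in $B(x_0,2r)$ and within distance $\delta$ of $\Gamma$, so it has volume at most $C\delta$.

For almost every $t\in I$ we have $u(t)\in H^1_0$, so $-w=\bar u$ on $\Gamma$. Taking $v=-w$ in (1) gives
$$a\le\int_\Gamma(n\wedge\bar u)\,\varphi_\delta=-(\operatorname{curl}w,\varphi_\delta)-(w,\nabla^\perp\varphi_\delta).\tag{2}$$
Integrate over $I$ and let $\nu\to0$ with $\delta$ fixed. The integral of the last term tends to zero by weak convergence. Hölder's inequality then gives
$$a\,|I|\le C\,\delta^{1-1/p}\,\liminf_{\nu\to0}\|\operatorname{curl}w\|_{L^1(0,T;L^p)} .$$
Since $p>1$ and $\delta$ is arbitrarily small, the lower limit is infinite. Finally, $|\operatorname{curl}w|\le2|\omega|+C$, because $\nabla\bar u$ is bounded. ∎

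**Remark (the other forms of the hypothesis).** Theorem 3.1 of [K] allows any of the conditions (A), (A′), (B), (C), (D), (E), (E₂), (F₂) of [K, §1], which are equivalent to (VV). We do not need that equivalence.

By the energy inequality, $w$ is bounded in $L^2(0,T;H)$. Let $z$ be a weak limit point as $\nu\to0$. The velocity conditions (A), (A′) and (B) give $z=0$ directly. Conditions (C) and (D) give $\nabla z=0$. Condition (F₂), which is allowed on simply connected planar domains, gives $\operatorname{curl}z=0$. In these last cases $z(t)$ is a gradient belonging to $H$, so again $z=0$. Thus Theorem 1 applies.

The vortex-sheet conditions (E) and (E₂) give, for each $\varphi\in H^1$,
$$(\operatorname{curl}w,\varphi)+\int_\Gamma(n\wedge\bar u)\,\varphi\to0\quad\text{uniformly in }t.$$
By (1), this says that $(w,\nabla^\perp\varphi)\to0$ uniformly in $t$, which supplies the only limit used in the proof.

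## 3. The rate of convergence

Define
$$E(t)=\int_0^t(f,w)\,ds-(w(t),\bar u(t)),\qquad M=\sup_t\|\bar u(t)\|_2+\int_0^T\|f\|_2\,dt .$$
The Navier–Stokes energy inequality and the Euler energy equality read
$$\tfrac12\|u(t)\|_2^2+\nu\int_0^t\|\nabla u\|_2^2\le\tfrac12\|u_0\|_2^2+\int_0^t(f,u),
\qquad
\tfrac12\|\bar u(t)\|_2^2=\tfrac12\|u_0\|_2^2+\int_0^t(f,\bar u).$$
Subtract them and use $\frac12\|u\|_2^2-\frac12\|\bar u\|_2^2=\frac12\|w\|_2^2+(w,\bar u)$. Together with the Cauchy–Schwarz inequality, this gives
$$\tfrac12\|w(t)\|_2^2+\nu\int_0^t\|\nabla u\|_2^2\,ds\;\le\;E(t)\;\le\;M\varepsilon_\nu .\tag{3}$$
In particular $\varepsilon_\nu\le2M$, so every term in (3) is bounded uniformly in $\nu$.

**Proof of Theorem 2.** Inequality (2) was derived without any convergence assumption. Since $|\nabla\varphi_\delta|\le1/\delta$ and the support has volume at most $C\delta$, we have $\|\nabla\varphi_\delta\|_2\le C\delta^{-1/2}$. Also $|(\operatorname{curl}\bar u,\varphi_\delta)|\le C\delta$. Hence, for almost every $t\in I$,
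$$a\le C_0\big(\delta^{1-1/p}\|\omega(t)\|_p+\delta+\delta^{-1/2}\varepsilon_\nu\big),\qquad 0<\delta<r,$$
where $C_0$ is independent of $p$.

We have $\varepsilon_\nu>0$, because $u$ and $\bar u$ have different boundary values. Take $\delta=(3C_0\varepsilon_\nu/a)^2$, so that the last term contributes $a/3$. If $\varepsilon_\nu\le\varepsilon_0$ and $\varepsilon_0$ is small enough, then $\delta<r$ and $C_0\delta\le a/3$. Therefore
$$\|\omega(t)\|_p\ge\frac{a}{3C_0}\,\delta^{-(1-1/p)},$$
which is part 1.

If $\varepsilon_\nu\le\varepsilon_0$, part 1 with $p=2$ and (3) give
$$c\,\nu\,\varepsilon_\nu^{-2}\le\nu\int_0^T\|\nabla u\|_2^2\,dt\le M\varepsilon_\nu ,$$
so $\varepsilon_\nu^3\ge c\nu/M$. Otherwise $\varepsilon_\nu>\varepsilon_0\ge\varepsilon_0\nu^{1/3}$. This proves part 2. ∎

As an inequality for fields in $V$, part 1 has the best possible exponent. In the unit disc, take $\bar u=x^\perp$ and $u=\min\{1,(1-|x|)/\delta\}\,x^\perp$. Then $\|w\|_2\asymp\delta^{1/2}$ and $\|\omega\|_p\asymp\delta^{-(1-1/p)}$. I do not claim that the exponent $1/3$ in part 2 is optimal.

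## 4. The boundary criterion

Let $d=2$, so that $\omega=\operatorname{curl}u$ and $n\wedge v=v\cdot\tau$. As in [K], we use the classical regularity of two-dimensional solutions at fixed viscosity [T, Theorems III.3.2 and III.3.10]:
$$u\in C([0,T];H),\qquad \sqrt t\,u\in L^2(0,T;H^2),\qquad \sqrt t\,\partial_tu\in L^2(0,T;H).$$
In particular, $\omega(t)$ has a boundary trace for almost every $t$. Define
$$B_\nu(t)=\nu\int_0^t\!\!\int_\Gamma\omega\,\bar u\cdot\tau ,\qquad K=2\sup_{[0,T]\times\Omega}|\nabla\bar u| .$$
The time integral is understood as $\lim_{s\downarrow0}\int_s^t$. The proof shows that this limit exists.

**Theorem 3.** *The following are equivalent as $\nu\to0$.*

- (a) *(VV) holds on $[0,T]$.*
- (b) *$B_\nu\to0$ uniformly on $[0,T]$.*
- (c) *$B_\nu(t)\to0$ for each $t\in[0,T]$.*
- (d) *$\liminf_{\nu\to0}\int_0^Te^{-Kt}B_\nu(t)\,dt\ge0$.*

The condition in [K, Theorem 8.1] is displayed with the upper limit $T$, which is arbitrary in two dimensions. The Gronwall argument there uses it at the intermediate times as well, and [CB, §4.3] states the criterion uniformly in time. Conditions (b) and (c) cover these readings. I do not prove that $B_\nu(T)\to0$ at one isolated time suffices, and the argument in [K] does not show this either. Condition (d) is a single scalar condition that does suffice. For earlier one-sided conditions and exponential weights, see [CKV, BN].

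**Proof.** We differentiate $E$, which is linear in $w$. The equation for $w$ is
$$\partial_tw+u\cdot\nabla w+w\cdot\nabla\bar u+\nabla(\pi-\bar\pi)=\nu\Delta u .$$
We have $(u\cdot\nabla w,\bar u)=-(u\cdot\nabla\bar u,w)$ and $(w\cdot\nabla\bar u,\bar u)=\frac12(w,\nabla|\bar u|^2)=0$. Pairing the equation for $w$ with $\bar u$, and the Euler equation with $w$, therefore gives
$$(\partial_tw,\bar u)=\nu(\Delta u,\bar u)+(u\cdot\nabla\bar u,w),\qquad (w,\partial_t\bar u)=(f,w)-(\bar u\cdot\nabla\bar u,w).$$
Consequently $E'=-\nu(\Delta u,\bar u)-(w\cdot\nabla\bar u,w)$. Since $\Delta u=\nabla^\perp\omega$, formula (1) with $v=\bar u$ and $\varphi=\omega$ turns this into
$$E'+\nu\int_\Gamma\omega\,\bar u\cdot\tau=\nu(\omega,\operatorname{curl}\bar u)-(w\cdot\nabla\bar u,w).$$
By (3), we have $|(w\cdot\nabla\bar u,w)|\le KE$ and $\nu\int_0^T|(\omega,\operatorname{curl}\bar u)|\le C\sqrt\nu$. Integrate from $s$ to $t$ and let $s\downarrow0$. As $E$ is continuous and $E(0)=0$, the limit defining $B_\nu(t)$ exists, and
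$$|E(t)+B_\nu(t)|\le K\int_0^tE\,ds+C\sqrt\nu .\tag{4}$$

*(a) ⇔ (b).* By (3), (VV) is equivalent to $E\to0$ uniformly. If $E\to0$ uniformly, then (4) gives (b). Conversely, (b), (4) and Gronwall's inequality give $E\to0$ uniformly.

*(b) ⇒ (c) ⇒ (d).* The first implication is trivial. The second follows by dominated convergence, since (3) and (4) bound $B_\nu$ uniformly.

*(d) ⇒ (a).* Put $G(t)=\int_0^tE$. By (4), $G'-KG\le-B_\nu+C\sqrt\nu$, so
$$e^{-KT}G(T)\le-\int_0^Te^{-Kt}B_\nu\,dt+C\sqrt\nu .$$
Thus $G(T)\to0$, and $w\to0$ in $L^2((0,T)\times\Omega)$ by (3). For every divergence-free $v\in C_c^\infty(\Omega)^2$, the equations now give
$$(w(t),v)=\int_0^t\big[(u\otimes u-\bar u\otimes\bar u,\nabla v)+\nu(u,\Delta v)\big]\,ds\to0$$
uniformly in $t$. Such fields $v$ are dense in $H$, the set $\bar u([0,T])$ is compact in $H$, and $\|w(t)\|_2\le2M$. Hence $(w(t),\bar u(t))\to0$ uniformly. Also $\int_0^T|(f,w)|\to0$. So $E\to0$ uniformly, and (3) gives (a). ∎

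This is still a relative energy argument, but working with $E$ removes three steps of the proof in [K]: the lemma on differentiating $\|w\|_2^2$, the conversion of $\partial_nu$ into vorticity on $\Gamma$, and the separate appeal to Kato's theorem for necessity.
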